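\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathsf{D}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\acomp}{\mathbin{;}}
\newcommand{\cv}{^{\smile}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Reg}{\mathit{Reg}}
\newcommand{\Ax}{\mathit{Ax}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\vari}{\mathbb{V}}
\newcommand{\repr}{\mathbb{R}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\fin}{\mathrm{out}}

\begin{document}
\title[Domain and range with choice and iteration]{Domain and range with angelic and demonic choice and iteration}
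\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the equational theory of binary relations under composition, union, iteration and domain, with or without range, converse and antidomain, is finitely based over the identities of regular languages. In particular, Kleene algebra with domain and range is complete for relations. In contrast, demonic composition and demonic choice with domain and range admit no finite sound and complete system of equations or quasi-equations.
\end{abstract}

\maketitle

\section{Introduction}
When programs are modelled as binary relations, sequencing, choice and iteration become composition, union and reflexive transitive closure. Kozen's Kleene algebra~\cite{koz} proves every valid equation in these operations. Domain and range add the means to say where a program can start and where it can stop, and Kleene algebra with domain~\cite{DMS,DS} was designed to reason about all five operations together. One would like to know that this system is complete as well.

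Jackson and Mikul\'as~\cite{JM} dealt with programs without iteration. They found a finite equational basis for the usual (angelic) composition with union, domain and range, and another for demonic composition with domain and range. The purpose of this article is to determine what happens when the missing constructs are added: iteration in the angelic case, choice and iteration in the demonic one.

Much is now known about angelic iteration. For domain without range, McLean~\cite{mcl} described the free relational algebras by sets of trees, and Mbacke~\cite{mba} treated completeness under the infinitary axiom of star-continuity. Nakamura~\cite{nak} showed that the equational theory is PSPACE-complete, even with range and converse. The closest completeness theorems are those of Hollenberg~\cite{hol} for test algebra and of Sedl\'ar~\cite{sed} for Kleene algebra with antidomain. Neither includes range or converse, and both rely on complements of tests. In particular, the derivations that \cite{sed} provides for equations involving only domain may pass through antidomain. For converse without domain, a finite basis over the identities of regular languages is due to \'Esik and Bern\'atsky~\cite{EB}.

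Our main result, Theorem~\ref{thm-main}, gives such a basis for domain together with any selection from range, converse and antidomain. Only two of the equations, mirror images of each other, connect iteration with domain and range. Both follow from Kozen's induction rules, so the usual axioms of Kleene algebra with domain, or with domain and range, are complete with no appeal to complements (Corollary~\ref{cor-ka}). The case of domain and antidomain alone is essentially that of \cite{hol,sed}; to our knowledge the other cases are new. The regular identities cannot be replaced by finitely many equations (Theorem~\ref{thm-nfb}).

On the demonic side, \v{S}emrl~\cite{sem} answered the question posed in~\cite{JM} by proving that the representation class for composition, domain and range is not finitely axiomatizable. Hirsch, Mikul\'as and Stokes~\cite{HMS} proved the same for demonic composition and choice. Results of this kind leave room for a finitely based equational theory, as~\cite{JM} itself shows. Our second result, Theorem~\ref{thm-maind}, rules this out once demonic choice is combined with domain and range. With or without iteration, no sound system of quasi-equations in finitely many variables proves all the valid equations.

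\section{Basics}
\begin{definition}
Let $U$ be a set and $X,Y\subseteq U\times U$. We write $X\acomp Y$ for the usual composition, $X+Y$ for union, $X^\star$ for reflexive transitive closure, $X\cv$ for converse, and $0$ and $1$ for the empty and identity relations. The remaining operations are as follows.
\begin{description}
\item[Domain] $\D(X)=\{(u,u)\mid \exists v\,(u,v)\in X\}$
\item[Range] $\R(X)=\D(X\cv)$
\item[Antidomain] $\A(X)=1\setminus\D(X)$
\item[Demonic composition] $X*Y=\A(X\acomp\A(Y))\acomp X\acomp Y$
\item[Demonic choice] $X\sqcup Y=\D(X)\acomp\D(Y)\acomp(X+Y)$
\item[Demonic iteration] $X^\times=X^\star*\D(X)$
\end{description}
For a signature $\Lambda$ of such operations, $\repr(\Lambda)$ is the class of \emph{representable} algebras, those isomorphic to a $\Lambda$-algebra of relations on some set. The variety it generates is $\vari(\Lambda)$, and an equation is \emph{valid} if it holds there.
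\end{definition}

For the demonic operations see~\cite{DCD}. As usual, $x\le y$ abbreviates $x+y=y$.

Let $\Reg$ be the set of equations in $\acomp,+,{}^\star,0,1$ whose two sides denote the same regular language. These equations are valid. A \emph{Kleene algebra} is an idempotent semiring with an operation ${}^\star$ satisfying
\[
1+x\acomp x^\star\le x^\star,\qquad y+x\acomp z\le z\ \Rightarrow\ x^\star\acomp y\le z
\]
and the same two laws with the compositions reversed. Kozen~\cite{koz} proved that every Kleene algebra satisfies $\Reg$.

We will use regular languages as terms. If $\Gamma$ is a finite alphabet, $L\subseteq\Gamma^\star$ is regular and $h$ maps $\Gamma$ to terms, then $h(L)$ is obtained by applying the substitution $h$ to a regular expression for $L$. Modulo $\Reg$ it is independent of the expression, and it is monotone in both $h$ and $L$. If $\Gamma$ already consists of terms and $h$ is the inclusion, we write just $L$.

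\section{Angelic composition}
In this section $\Lambda$ consists of $\acomp,+,{}^\star,0,1,\D$ and any of $\R,{}\cv,\A$. Since converse defines range, we assume that $\R\in\Lambda$ whenever ${}\cv\in\Lambda$. We write $xy$ for $x\acomp y$.

Let $\Ax(\Lambda)$ consist of those of the following equations whose symbols are in $\Lambda$:
\begin{gather}
\D(x)x=x,\qquad \D(xy)=\D(x\D(y)),\qquad \D(x)\le 1\label{ax-d}\\
\D(0)=0,\qquad \D(x+y)=\D(x)+\D(y)\label{ax-dadd}\\
x\R(x)=x,\qquad \R(xy)=\R(\R(x)y),\qquad \R(x)\le 1\\
\R(0)=0,\qquad \R(x+y)=\R(x)+\R(y)\\
\D(\R(x))=\R(x),\qquad \R(\D(x))=\D(x)\label{ax-dr}\\
x^\star y=(x\D(x^\star y))^\star y\label{ax-dstar}\\
yx^\star=y(\R(yx^\star)x)^\star\label{ax-rstar}\\
(x\cv)\cv=x,\quad (x+y)\cv=x\cv+y\cv,\quad (xy)\cv=y\cv x\cv,\quad (x^\star)\cv=(x\cv)^\star\label{ax-inv}\\
\D(x)\cv=\D(x),\qquad \R(x)=\D(x\cv),\qquad \D(x)\le xx\cv\label{ax-conv}\\
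\D(\A(x))=\A(x),\qquad \A(x)\D(x)=0,\qquad \A(x)+\D(x)=1\label{ax-a}
\end{gather}
Laws \eqref{ax-d}--\eqref{ax-dr} are the domain and range axioms of Desharnais and Struth~\cite{DS}. Law~\eqref{ax-dstar} says that every point on an $x$-path into the domain of $y$ is itself the start of such a path.

\begin{theorem}\label{thm-main}
For each of these signatures, $\Reg\cup\Ax(\Lambda)$ is an equational basis for $\vari(\Lambda)$.
\end{theorem}

\begin{proof}
The axioms are easily seen to be valid. Writing $\vdash$ for equational derivability from them, we must show that $\vdash s\le t$ whenever $s\le t$ is valid. This is Lemma~\ref{lem-pos} if $\A\notin\Lambda$, and Lemma~\ref{lem-anti} if $\A\in\Lambda$.
\end{proof}

\begin{corollary}\label{cor-ka}
A $\Lambda$-equation is valid iff it follows from the axioms of Kleene algebra and the equations of $\Ax(\Lambda)$ other than \eqref{ax-dstar} and \eqref{ax-rstar}.
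\end{corollary}

\begin{proof}
By Kozen's theorem and symmetry, it is enough to derive \eqref{ax-dstar}. Put $p=\D(x^\star y)$ and $z=(xp)^\star y$. Then $z\le x^\star y$, so $\D(z)\le p\le 1$ and $pz=z$. Hence $y+xz=y+xpz=z$, and the induction rule gives $x^\star y\le z$.
\end{proof}

Without complements we cannot argue by cases on whether a test holds. Instead we use $\Reg$ to split $s$ into summands within which all term graphs behave alike (Section~\ref{sec-tg}). Laws \eqref{ax-dstar} and \eqref{ax-rstar} then let us record, at each vertex between input and output, what the whole graph looks like from there (Section~\ref{sec-runs}). This reduces the problem to computations of $t$ that return to their starting point, which we treat in Section~\ref{sec-pos}. Antidomain is eliminated in Section~\ref{sec-anti}.

\subsection{Elementary properties}
Unless stated otherwise, equations between terms are asserted to be derivable. A \emph{test} is a term $p$ with $p=\D(p)$. If $\R\in\Lambda$, the consequences of $\Reg$ and \eqref{ax-d}--\eqref{ax-conv} are closed under taking \emph{mirror images}, that is, under reversing compositions and exchanging $\D$ with $\R$. The following facts are standard~\cite{DS}.

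\begin{claim}
The terms $0,1,\D(x),\R(x),\A(x)$ are tests. The tests form a distributive lattice under $\acomp$ and $+$, which is Boolean if $\A\in\Lambda$. For every test $p$ we have $p^\star=1$, $\D(px)=p\D(x)$ and $\R(xp)=\R(x)p$.
\end{claim}

\begin{proof}
By \eqref{ax-d}, $\D(1)=1$ and $\D(\D(x))=\D(1x)=\D(x)$, so the listed terms are tests. A test $p$ satisfies $p\le 1$ and $p=\D(p)p=pp$. By monotonicity, $\D(px)=\D(p\D(x))$ is below both $p$ and $\D(x)$. Therefore
\[
\D(px)=\D(px)\D(px)\le p\D(x)=\D(p\D(x))\,p\D(x)\le\D(px).
\]
Thus tests are closed under composition as well as sum. Being idempotent and below $1$, they have composition as meet. Complements come from \eqref{ax-a}, and $1\le p^\star\le 1^\star=1$. The law for $\R$ is a mirror image.
\end{proof}

The next lemma is the only place where \eqref{ax-dstar} is used. For $L\subseteq\Gamma^\star$ and $\gamma\in\Gamma$, put $L_\gamma=\{w\mid w'\gamma w\in L\text{ for some }w'\}$.

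\begin{lemma}\label{lem-ins}
Let $L\subseteq\Gamma^\star$ be regular, let $h$ map $\Gamma$ to terms, and let $y$ be a term. Suppose that tests $p_\gamma$ satisfy $\D(h(L_\gamma)y)\le p_\gamma$ for all $\gamma\in\Gamma$. Then $h(L)y=h'(L)y$, where $h'(\gamma)=h(\gamma)p_\gamma$.
\end{lemma}

\begin{proof}
We may assume $L\ne\emptyset$. We use induction, for all $y$ at once, on a regular expression for $L$ that does not contain $0$. The cases of $1$ and of a sum are immediate. If $L=\{\gamma\}$, then $\D(y)\le p_\gamma$, so $y=p_\gamma y$.

If $L=MN$, then $M_\gamma N\subseteq L_\gamma$ and $N_\gamma\subseteq L_\gamma$. The induction hypothesis gives $h(M)h(N)y=h'(M)h(N)y=h'(M)h'(N)y$.

If $L=M^\star$, then $M_\gamma L\subseteq L_\gamma$, so the induction hypothesis applies to $M$ and $y'=\D(h(L)y)$. It gives $h(M)y'=h'(M)y'\le h'(M)$. By \eqref{ax-dstar},
\[
h(L)y=(h(M)y')^\star y\le h'(L)y\le h(L)y.\qedhere
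\]
\end{proof}

\subsection{Term graphs}\label{sec-tg}
Until Section~\ref{sec-anti} we assume that $\A\notin\Lambda$, and we fix a finite set of variables. We use the term graphs of Andr\'eka and Bredikhin~\cite{AB}, as adapted in \cite{JM,mcl}.

A \emph{graph} will be a finite tree, taken up to isomorphism, whose edges are directed and labelled by variables, with an input vertex $\iota$ and an output vertex $o$. Its \emph{spine} is the simple path from $\iota$ to $o$. The graph $GH$ is obtained by gluing the output of $G$ to the input of $H$. In $\D(G)$ the output is moved to the input, in $\R(G)$ the input is moved to the output, and in $G\cv$ the two are exchanged. We write $G[v]$ for $G$ with its output moved to the vertex $v$.

Each term $s$ has a set $\G(s)$ of graphs. The only graph of a variable $x$ is an $x$-edge from $\iota$ to $o$, the only graph of $1$ is a single vertex, and $0$ has none. Sum is interpreted as union, the operations $\acomp,\D,\R,{}\cv$ act elementwise, and $\G(s^\star)=\bigcup_n\G(s^n)$. If $\R\notin\Lambda$, then all edges of these graphs point away from $\iota$.

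In a graph, interpret each variable by the edges that it labels. Let $\Mod(t)$ be the class of graphs in which $(\iota,o)$ belongs to the value of $t$. A straightforward induction gives $\G(s)\subseteq\Mod(s)$. Hence
\begin{equation}\label{eq-valid}
\text{if $s\le t$ is valid, then }\G(s)\subseteq\Mod(t).
\end{equation}

A class of graphs is \emph{definable} if it is defined by a sentence of monadic second-order logic, with constants for $\iota$ and $o$. This logic expresses transitive closure, so $\Mod(t)$ is definable. Write $G\equiv_k H$ if $G$ and $H$ satisfy the same sentences of quantifier rank at most $k$. This equivalence has finitely many classes, and a definable class is a union of them for all large $k$. We need the following standard facts; see~\cite{mak}.
\begin{description}
\item[Cong] $\equiv_k$ is a congruence for the four operations on graphs.
\item[Move] If $G\equiv_{k+1}G'$, $H\equiv_{k+1}H'$ and $v$ is a vertex of $H$, then there is a vertex $v'$ of $H'$ with $(GH)[v]\equiv_k(G'H')[v']$.
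\end{description}
Both are proved by playing the Ehrenfeucht--Fra\"{\i}ss\'e game in each factor separately. For Move, the first round in $H$ and $H'$ is spent on finding $v'$.

Given $k$, call a term \emph{homogeneous} if it has at least one graph and all its graphs are $\equiv_k$-equivalent. Let $\Gamma$ be a finite set of homogeneous terms. For $w\in\Gamma^\star$, let $[w]$ be the set of words in $\Gamma^\star$ whose graphs are equivalent to those of $w$. By Cong, these sets are the classes of a monoid congruence of finite index. So each $[w]$ is a regular language, and as a term it is homogeneous.

A \emph{literal} is a variable or, if ${}\cv\in\Lambda$, the converse of a variable. A \emph{letter} is a literal or a term $\D(r)$ or $\R(r)$. The \emph{depth} of a term is the maximal nesting of $\D$ and $\R$ in it. By \eqref{ax-inv} and \eqref{ax-conv} we can push converse down to the variables, changing neither depth nor graphs. Every term then becomes a regular expression in letters.

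\begin{lemma}\label{lem-split}
Fix $k$ and a term $s$. Without changing the set of graphs or increasing the depth, $s$ can be derivably rewritten
\begin{enumerate}
\item as a regular language over a finite set of homogeneous letters, and
\item as a finite, possibly empty, sum of homogeneous terms.
\end{enumerate}
Moreover, if $\iota=o$ in every graph of $s$, then $s$ is a test.
\end{lemma}

\begin{proof}
We use induction on depth. Apply (2) to the argument of each letter $\D(r)$ or $\R(r)$ of $s$, and distribute $\D$ or $\R$ over the sum. This gives a language $L$ as in (1). The nonempty languages $L\cap[w]$ give (2). Finally, a word containing a literal has a graph with $\iota\ne o$. If $L$ has no such word, then it is a regular expression in tests, hence a test.
\end{proof}

If each graph of $r$ has a vertex with a certain property, then we can choose such vertices within the calculus.

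\begin{lemma}\label{lem-move}
Let $P$ be a definable class. If ${}\cv\notin\Lambda$, assume that each member of $P$ has a directed path from $\iota$ to $o$. Suppose that every $G\in\G(r)$ has a vertex $v$ with $G[v]\in P$. Then there is a term $s$ such that $\G(s)\subseteq P$ and $\vdash\D(r)\le\D(s)$.
\end{lemma}

\begin{proof}
Call a term \emph{good} if it satisfies the conclusion stated for $r$. If $\D(r)\le\sum_i\D(r_i)$ for finitely many good terms $r_i$, then $r$ is good.

Let $P$ be a union of $\equiv_k$-classes, and take homogeneity with respect to $\equiv_{k+1}$. Consider homogeneous terms $u$ and $\gamma$, where $\gamma$ is $1$, $\D(r')$ or $\R(r')$. Call $(u,\gamma)$ \emph{promising} if $(FH)[v]\in P$ for some $F\in\G(u)$, some $H\in\G(\gamma)$ and some vertex $v$ of $H$. By Move, there is then such a vertex for every $F$ and $H$. We prove, by induction on the depth of $\gamma$, that $u\gamma$ is good for every promising pair. The lemma follows on writing $r$ as a sum of homogeneous terms $r_i$ and using the pairs $(1,\D(r_i))$.

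If $\gamma=1$, take $s=u$. Otherwise write $r'$ as a language $L$ by Lemma~\ref{lem-split}(1), and fix $F\in\G(u)$. For each $w\in L$, choose a graph of $w$, let $H$ be the resulting graph of $\gamma$, and choose $v$ as above. Then $w$ factors as $w_1\gamma'w_2$ in one of two ways. Either $v$ is the spine vertex between $w_1$ and $w_2$, and $\gamma'=1$; or $\gamma'$ is a non-literal letter whose graph contains $v$. In both cases $\gamma'$ has smaller depth than $\gamma$. Put $W_i=[w_i]$. Only finitely many terms $W_1\gamma'W_2$ arise, and $r'$ is below their sum. We attach a term $u'$ to each of them.
\begin{itemize}
\item If $\gamma=\D(r')$, put $u'=uW_1\D(W_2)$. Since tests commute, \eqref{ax-d} gives $\D(u\D(W_1\gamma'W_2))=\D(u'\gamma')$.
\item If $\gamma=\R(r')$ and ${}\cv\in\Lambda$, put $u'=uW_2\cv\R(W_1)$. Using also \eqref{ax-inv} and \eqref{ax-conv}, we get $\D(u\R(W_1\gamma'W_2))=\D(u'\gamma')$.
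\item If $\gamma=\R(r')$ and ${}\cv\notin\Lambda$, then $w_2$ contains no literal. Indeed, the directed path from the input of $F$ to $v$ would have to cross the corresponding edge backwards. So $W_2$ is a test and $\R(W_1\gamma'W_2)=\R(W_1)\gamma'W_2$. Put $u'=uW_2\R(W_1)$. Again $\D(u\R(W_1\gamma'W_2))=\D(u'\gamma')$.
\end{itemize}
In each case $u'$ is homogeneous, and the same graph $(FH)[v]$ shows that $(u',\gamma')$ is promising. So $u'\gamma'$ is good by induction. Since $\D(u\gamma)$ is below the sum of the terms $\D(u'\gamma')$, the term $u\gamma$ is good.
\end{proof}

\subsection{Runs along the spine}\label{sec-runs}
For a class $P$ of graphs and a term $y$, write $P\Vdash y$ if
\[
\vdash s\le y\quad\text{for every term $s$ with }\G(s)\subseteq P.
\]
By \eqref{eq-valid}, our aim is to prove $\Mod(t)\Vdash t$. Lemma~\ref{lem-split}(2), with $k$ large, shows that if $P_1,P_2$ are definable and $P_1\Vdash y$, $P_2\Vdash y$, then $P_1\cup P_2\Vdash y$.

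Regard $t$ as a regular expression in letters, and fix a nondeterministic finite automaton for it. We take one initial state $\ini$ and one final state $\fin$, and label the empty moves by the test $1$. For states $a,b$, let $t_{ab}$ be the language of labels of paths from $a$ to $b$. Thus $t=t_{\ini,\fin}$, $1\le t_{aa}$ and $t_{ab}t_{bc}\le t_{ac}$.

A \emph{run} in a graph is a sequence of pairs (vertex, state) following the transitions. A transition labelled $x$ crosses an $x$-edge forwards, and one labelled $x\cv$ crosses it backwards. A \emph{test step} stays at a vertex where the test labelling the transition holds. The value of $t_{ab}$ contains $(v,v')$ iff there is a run from $(v,a)$ to $(v',b)$. The run is \emph{closed} if $v=v'$.

A \emph{family} $C$ assigns to each pair of states a definable class $C_{ab}$ of graphs with $\iota=o$. It is \emph{sound} if $C_{ab}\Vdash t_{ab}$ for all $a,b$. Let $\overline C_{ab}$ consist of the graphs $G$ with $\iota=o$ for which there are states $a=a_0,\dots,a_m=b$, $m\ge0$, with $G\in C_{a_{i-1}a_i}$ for $1\le i\le m$.

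\begin{claim}\label{claim-chain}
If $C$ is a sound family, then so is $\overline C$.
\end{claim}

\begin{proof}
Sequences without repeated states suffice, so $\overline C_{ab}$ is definable. Choose $k$ so that all classes of $C$ are unions of $\equiv_k$-classes. By Lemma~\ref{lem-split} we need only consider a homogeneous test $p$ with $\G(p)\subseteq\overline C_{ab}$. A single sequence of states serves all graphs of $p$, and so $p\le p^m\le t_{a_0a_1}\cdots t_{a_{m-1}a_m}\le t_{ab}$.
\end{proof}

Let $G\langle v\rangle$ be $G$ with both input and output moved to $v$. If $\R\notin\Lambda$, we also discard the vertices that cannot be reached from $v$ by a directed path. In that signature the discarded part has no effect on the tests holding at $v$.

Suppose the spine of $G$ has vertices $v_0,\dots,v_n$ and spells the literals $\ell_1,\dots,\ell_n$. We put $G$ in $\Sp(C)_{ab}$ if there are states $a=a_0,b_0,\dots,a_n,b_n=b$ such that $G\langle v_i\rangle\in C_{a_ib_i}$ for $0\le i\le n$, and $\ell_i$ labels a transition from $b_{i-1}$ to $a_i$ for $1\le i\le n$. This class is definable, since set variables can assign the states to the vertices.

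\begin{lemma}\label{lem-spine}
If $C$ is a sound family, then $\Sp(C)_{ab}\Vdash t_{ab}$ for all states $a,b$.
\end{lemma}

\begin{proof}
Let $\G(s)\subseteq\Sp(C)_{ab}$, and choose $k$ as in the previous proof.

First we make tests and literals alternate. Take a finite automaton for $s$ over its letters, and let $X_{ij}$ be the language of literal-free words leading from its state $i$ to its state $j$. By $\Reg$, $s$ equals a regular language of words in which the terms $X_{ij}$ alternate with literals. Each $X_{ij}$ is a test. By Lemma~\ref{lem-split}(2) it is a sum of homogeneous tests $\D(r)$ with the same graphs. So we may replace $s$ by a regular language $L$ of words
\[
w=p_0\ell_1p_1\cdots\ell_np_n,
\]
where the $p_i$ come from a finite set of homogeneous tests.

In each $w\in L$, replace each $p_i$ by the symbol $\delta_i=([w_1],p_i,[w_2])$, where $w=w_1p_iw_2$. The resulting language $L'$ is over a finite alphabet. It is regular, because a finite automaton can check the annotations. If $h$ erases them, then $s=h(L')$ by $\Reg$. Define $g(\ell)=\ell$ for literals and
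\[
g(W_1,p,W_2)=\R(W_1)\,p\,\D(W_2),
\]
omitting the first factor if $\R\notin\Lambda$. Lemma~\ref{lem-ins} with $y=1$ inserts the factors $\D(W_2)$, and its mirror image then inserts the factors $\R(W_1)$. Hence $s=g(L')$.

Let $w\in L$ and $G\in\G(w)$, and take states $a_i,b_i$ witnessing $G\in\Sp(C)_{ab}$. The term $g(\delta_i)$ is homogeneous, and $G\langle v_i\rangle$ is one of its graphs. So all its graphs lie in $C_{a_ib_i}$, and soundness gives $g(\delta_i)\le t_{a_ib_i}$. Also $\ell_i\le t_{b_{i-1}a_i}$.

Now take as an alphabet the triples $(c,\gamma,c')$, where $\gamma$ is a symbol of $L'$ and $\vdash g(\gamma)\le t_{cc'}$. Let $K$ be the regular language of nonempty words of triples that lead from $a$ to $b$ with consecutive states matching. We have shown that every word of $L'$ is the projection of a word of $K$. Put $g_1(c,\gamma,c')=g(\gamma)$ and $g_2(c,\gamma,c')=t_{cc'}$. Then
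\[
s=g(L')\le g_1(K)\le g_2(K)\le t_{ab}.
\]
The middle inequality is monotonicity, and the other two are substitution instances of $\Reg$.
\end{proof}

\subsection{Completeness without antidomain}\label{sec-pos}

\begin{lemma}\label{lem-pos}
If $\A\notin\Lambda$, then $\Mod(t)\Vdash t$ for every term $t$. Hence every valid inequality is derivable.
\end{lemma}

\begin{proof}
We use induction on the depth of $t$. First, $\Mod(\varphi)\Vdash\varphi$ for every test $\varphi$ labelling a transition of the automaton. Indeed, let $\G(s)\subseteq\Mod(\varphi)$. By Lemma~\ref{lem-split}, $s$ is a test, which settles the case $\varphi=1$. If $\varphi=\D(t')$, then Lemma~\ref{lem-move} gives a term $s'$ with $\G(s')\subseteq\Mod(t')$ and $s=\D(s)\le\D(s')$. By induction $s'\le t'$, so $s\le\varphi$. The case $\varphi=\R(t')$ is the mirror image.

Let $T_{ab}$ be the union of the classes $\Mod(\varphi)$ over the test transitions from $a$ to $b$. Then $T$ is sound, and so is $\overline T$. Let $O_{ab}$ be the class of graphs in $\Mod(t_{ab})$ with $\iota=o$. Cutting a run at its first crossing of each spine edge shows that $\Mod(t)\subseteq\Sp(O)_{\ini,\fin}$. By Lemma~\ref{lem-spine}, it remains to prove that $O$ is sound.

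If ${}\cv\notin\Lambda$, then a closed run in a tree consists of test steps. So $O=\overline T$ and we are done.

Assume ${}\cv\in\Lambda$. We define increasing sequences of families by $C^0=\overline T$ and $C^{n+1}=\overline{T\cup B^n}$. Here $B^n_{ab}$ consists of the graphs $G$ with $\iota=o$ such that, for some state $c$ and vertex $v$,
\begin{equation}\label{eq-trip}
G[v]\in\Sp(C^n)_{ac}\quad\text{and}\quad G[v]\cv\in\Sp(C^n)_{cb}.
\end{equation}
These families are sound, by induction on $n$. Indeed, suppose that $C^n$ is sound, fix $c$, and let $s$ be a test each of whose graphs satisfies \eqref{eq-trip} for some $v$. Lemma~\ref{lem-move} gives a term $r$ with $s\le\D(r)$, $\G(r)\subseteq\Sp(C^n)_{ac}$ and $\G(r\cv)\subseteq\Sp(C^n)_{cb}$. By \eqref{ax-conv} and Lemma~\ref{lem-spine},
\[
s\le\D(r)\le rr\cv\le t_{ac}t_{cb}\le t_{ab}.
\]
Taking the union over $c$ shows that $B^n$ is sound, and Claim~\ref{claim-chain} applies to $C^{n+1}$. The following claim therefore completes the proof.
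\end{proof}

\begin{claim}
Suppose that ${}\cv\in\Lambda$, the automaton has $N$ states and $s$ has depth $d$. Then $\G(s)\cap O_{ab}\subseteq C^{(d+1)N}_{ab}$.
\end{claim}

\begin{proof}
Let $G\in\G(s)\cap O_{ab}$, drawn with the root $\iota$ at the top. Each edge comes from an occurrence of a variable in $s$. Its \emph{level}, at most $d$, is the number of symbols $\D,\R$ having that occurrence in their scope. Levels never decrease along a downward path, and each edge is immediately followed by at most one edge of the same level. This holds for any term graph rooted at its input or its output, by induction on depth: the spine has level $0$, and the rest consists of term graphs attached to the spine by an input or output, with their levels raised by one. So each edge $e$ begins a unique maximal downward path of its own level, the \emph{thread} of $e$.

Fix a shortest run from $(\iota,a)$ to $(\iota,b)$. It repeats no pair, so it descends each edge at most $N$ times. An \emph{excursion} is a segment of this run that begins by descending an edge $e$ from a vertex $u$ and ends at the first return to $u$. Its \emph{weight} is $(d-l)N+j$, where $l$ is the level of $e$, and $j\in\{1,\dots,N\}$ is the greatest number of times the excursion descends any one edge of the thread of $e$. We show by induction on $m$ that an excursion of weight $m$ from $(u,a')$ to $(u,b')$ puts $G\langle u\rangle$ in $B^{m-1}_{a'b'}$.

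Let $v$ be the lowest vertex of the thread that the excursion visits, and fix one such visit. For each edge between $u$ and $v$, mark its last descent before this visit and its first ascent after it. The marked steps lead in order from $u$ down to $v$ and back. Cut the excursion at the marked steps and at the chosen visit. Each remaining piece is a closed run at a vertex $z\ne u$ of this path, and it never goes above $z$. So it consists of test steps and of excursions from $z$.

These excursions have weight less than $m$. One that starts with an edge of level greater than $l$ has weight at most $(d-l)N$. Any other starts along the thread of $e$. It omits the marked descents and does not follow the thread below $v$, so it descends each edge of the thread at most $j-1$ times. By induction, each piece puts $G\langle z\rangle$ in the class of $C^{m-1}$ indexed by its first and last states. The marked steps now witness \eqref{eq-trip} for $G\langle u\rangle$ and $n=m-1$, as required.

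The whole run consists of test steps and of excursions from $\iota$, each of weight at most $(d+1)N$. Hence $G\in C^{(d+1)N}_{ab}$.
\end{proof}

\subsection{Eliminating antidomain}\label{sec-anti}
We use guarded strings~\cite{KS} over a finite algebra of tests, as Hollenberg~\cite{hol} and Sedl\'ar~\cite{sed} do. With converse this is not enough, because a run can leave such a string and come back. We therefore unfold the tests to a sufficient depth and apply Lemma~\ref{lem-pos}.

\begin{lemma}\label{lem-anti}
If $\A\in\Lambda$, then every valid inequality $s\le t$ is derivable.
\end{lemma}

\begin{proof}
Terms $\A(r)$ now also count as letters, and $\A$ counts towards depth. If $\R\notin\Lambda$, all mention of range below is to be omitted. Let $\mathcal S$ consist of $s$, $t$ and all $r$ such that $\D(r)$, $\R(r)$ or $\A(r)$ occurs in $s$ or $t$. Fix an automaton for each $r\in\mathcal S$, with terms $r_{ab}$ as before. Modulo derivable equality, the tests $\D(r_{a,\fin})$ and $\R(r_{\ini,a})$ generate a finite Boolean algebra. It contains all test labels of these automata. Let $\alpha,\beta$ range over its atoms.

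\smallskip
\textbf{Guarded strings.}
For $r\in\mathcal S$, let $K_r$ be the regular language of words $\alpha_0\ell_1\alpha_1\cdots\ell_n\alpha_n$ such that
\begin{itemize}
\item no $\alpha_{i-1}\ell_i\alpha_i$ is derivably $0$, and
\item the automaton of $r$ accepts some word $\tau_0\ell_1\tau_1\cdots\ell_n\tau_n$ in which each $\tau_i$ is a string of tests above $\alpha_i$.
\end{itemize}
Then $r\le K_r$. To see this, multiply the language of $r$ on the left by $1=\sum\alpha$. Replace each test label by the sum of the atoms below it, and each literal $\ell$ by the sum of the nonzero terms $\alpha\ell\beta$. This gives a regular language over the alphabet $\Gamma$ of atoms and literals. Its words with two distinct adjacent atoms lie in the sum of the languages $\Gamma^\star\alpha\beta\Gamma^\star$ with $\alpha\ne\beta$, which is derivably $0$. Its other words lie in the image of $K_r$ under $\alpha\mapsto\alpha\alpha^\star$, and $\alpha\alpha^\star=\alpha$.

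\smallskip
\textbf{Unfolding.}
Take a new variable $z_\alpha$ for each atom. Define substitutions $h_n$, which fix literals, by $h_0(\alpha)=\D(z_\alpha)$ and
\[
h_{n+1}(\alpha)=\D(z_\alpha)\prod_{r:\,\alpha\le\D(r)}\D(h_n(\alpha^{-1}K_r))\prod_{r:\,\alpha\le\R(r)}\R(h_n(K_r\alpha^{-1})).
\]
Here $r$ ranges over $\mathcal S$, $\alpha^{-1}K=\{w\mid\alpha w\in K\}$ and $K\alpha^{-1}=\{w\mid w\alpha\in K\}$. Obtain $t'$ from the automaton of $t$ by replacing each test label $\varphi$ by $\sum_{\alpha\le\varphi}\D(z_\alpha)$. None of these terms contains $\A$.

Let $\sigma$ substitute $\alpha$ for each $z_\alpha$. Then $\sigma(t')=t$. If $\alpha\le\D(r)$, then
\[
\alpha=\D(\alpha r)\le\D(\alpha K_r)\le\D(\alpha^{-1}K_r),
\]
and similarly for range. By induction, $\sigma(h_n(\alpha))=\alpha$ for all $n$, and so $s\le\sigma(h_n(K_s))$. By Lemma~\ref{lem-pos}, it suffices to find $n$ with
\begin{equation}\label{eq-unfold}
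\G(h_n(K_s))\subseteq\Mod(t').
\end{equation}

Regard the $z_\alpha$-edge leaving a vertex as giving that vertex the colour $\alpha$. For $H\in\G(h_n(\alpha))$, let $\lambda(H)$ be the set of pairs of states of the automaton of $t'$ joined by a closed run at the input of $H$. Let $Q_n(\alpha)$ be the collection of all sets of pairs of states that contain some such $\lambda(H)$. By induction, each graph of $h_{n+1}(\alpha)$ contains a graph of $h_n(\alpha)$ with the same input. So $Q_{n+1}(\alpha)\subseteq Q_n(\alpha)$. These collections are finite, so we can choose $n$ with $Q_{n+1}(\alpha)=Q_n(\alpha)$ for every $\alpha$. Then for each $H\in\G(h_n(\alpha))$ there is $H'\in\G(h_{n+1}(\alpha))$ with $\lambda(H')\subseteq\lambda(H)$.

\smallskip
\textbf{A countermodel.}
Suppose that a graph $G$ violates \eqref{eq-unfold} for this $n$. It consists of a coloured path spelling a word of $K_s$, with a graph $H$ of $h_n(\alpha)$ attached at each vertex of colour $\alpha$. Replace each $H$ by a corresponding $H'$. This creates no run of $t'$ from $(\iota,\ini)$ to $(o,\fin)$, since every visit to $H'$ could be replaced by a visit to $H$. Each $H'$ consists of coloured paths beginning or ending at its input, with graphs of the terms $h_n(\beta)$ attached at their other vertices. Keep these paths and repeat the replacement on the newly attached graphs, and so on.

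Let $M$ be the union of the original path and all the paths kept. It is a possibly infinite coloured tree with the following properties.
\begin{enumerate}
\item If a literal $\ell$ leads from colour $\alpha$ to colour $\beta$, then $\alpha\ell\beta$ is not derivably $0$.
\item A vertex of colour $\alpha\le\D(r)$ begins, and a vertex of colour $\alpha\le\R(r)$ ends, a path spelling a word of $K_r$.
\item If tests are evaluated by colours, then there is a run from $(\iota,\ini)$ to $(o,\fin)$ for $s$, but none for $t$.
\end{enumerate}
For (3), note that a run for $t$ would already be present at a finite stage.

We show by induction on the depth of $r\in\mathcal S$ that $\D(r)$ holds at a vertex of $M$ iff its colour is below $\D(r)$, and likewise for $\R(r)$ and $\A(r)$. By the induction hypothesis, colours evaluate the test labels of $r$ correctly. So (2) gives the ``if'' direction for $\D(r)$. Conversely, consider a run of $r$ ending in the state $\fin$. Working backwards, we check that $\alpha\le\D(r_{a,\fin})$ whenever the run is in state $a$ at colour $\alpha$. At the end this holds because $\D(r_{\fin,\fin})=1$. Suppose a step with label $\gamma$ leads from $a,\alpha$ to $b,\beta$. Then $\alpha\gamma\beta\ne0$, by (1) if $\gamma$ is a literal and because $\beta=\alpha\le\gamma$ otherwise. Hence
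\[
0\ne\D(\alpha\gamma\beta)\le\alpha\D(\gamma\D(r_{b,\fin}))\le\alpha\D(r_{a,\fin}),
\]
and $\alpha\le\D(r_{a,\fin})$ because $\alpha$ is an atom. This proves the assertion for $\D(r)$. Range is symmetric, and the assertion for $\A(r)$ follows by taking complements.

By (3), the pair $(\iota,o)$ lies in the value of $s$ in $M$ but not in that of $t$. This contradicts the validity of $s\le t$.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\subsection{The need for the axioms on iteration}
The regular identities have no finite basis~\cite{red}, and this persists with converse~\cite{CDE} and in test algebra~\cite{hol}. A model of Conway~\cite{con} deals with all our signatures at once.

\begin{theorem}\label{thm-nfb}
None of the varieties in Theorem~\ref{thm-main} is finitely based.
\end{theorem}

\begin{proof}
For an abelian group $C$, make $\wp(C)$ a representable algebra by identifying $X$ with $\{(c,c+x)\mid c\in C,x\in X\}$. Composition is the sum of sets, and $\D(X)=\R(X)=\{0\}$ for nonempty $X$. For a prime $p$, form $\mathcal M_p$ by adding an element $\infty$ to $\wp(\mathbb Z_p)$. It absorbs everything under union, and everything but $\emptyset$ under composition, for which $\emptyset$ remains a zero. It is its own converse, and $\D,\R,\A$ treat it as a nonempty set. Redefine $X^\star$ to be $\{0\}$ if $X\subseteq\{0\}$, and $\infty$ otherwise. Sending $\infty$ to $\mathbb Z_p$ gives a homomorphism onto $\wp(\mathbb Z_p)$. But $\mathcal M_p$ fails the valid equation $x^\star=(1+x+\dots+x^{p-1})(x^p)^\star$ at any nonzero singleton. So it suffices to show that each valid equation $s=t$ holds in all but finitely many $\mathcal M_p$.

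Otherwise choose failing valuations for infinitely many $p$. By the homomorphism, exactly one side has value $\infty$ in each. Distinguish five kinds of value: empty, $\{0\}$, another singleton, a larger finite set, and infinite (which in $\mathcal M_p$ means $\infty$). Passing to an infinite subset of the primes, we may assume that the kind of each subterm is independent of $p$. Let $C$ be a nonprincipal ultraproduct of these groups $\mathbb Z_p$; it is torsion-free. Give each variable a value of its kind in $\wp(C)$, using the ultraproduct of its values if these are singletons. By induction, every subterm has the same kind in $\wp(C)$ as in the $\mathcal M_p$, and singleton values again correspond. So exactly one of $s,t$ is infinite in $\wp(C)$, contradicting validity.
\end{proof}

\begin{remark}
If $\A\notin\Lambda$, we also cannot drop both \eqref{ax-dstar} and \eqref{ax-rstar} from Theorem~\ref{thm-main}. Identify languages $L$ over $\{a,b\}$ that agree on three points: whether $L$ is empty; whether $L\cap a^\star$ is empty, $\{\varepsilon\}$, another finite set or infinite; and whether every $a^n$ is a factor of a word in $L$. This is a congruence for the regular operations, so the quotient satisfies $\Reg$. Let converse be the identity map. Let $\D(L)=\R(L)$ be $\emptyset$ if $L$ is empty, $\{\varepsilon\}$ if $L$ meets $a^\star$, and $\{b\}$ otherwise. Then \eqref{ax-d}--\eqref{ax-dr}, \eqref{ax-inv} and \eqref{ax-conv} hold, but \eqref{ax-dstar} would identify $a^\star b$ with $(ab)^\star b$.
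\end{remark}

\section{Demonic composition}
The demonic operations were defined by angelic terms with antidomain. Adding these three definitions to Theorem~\ref{thm-main} or Corollary~\ref{cor-ka} therefore gives a complete system for all the angelic and demonic operations together. The demonic operations on their own behave differently.

\begin{theorem}\label{thm-maind}
Let $\{*,\sqcup,\D,\R\}\subseteq\Lambda\subseteq\{*,\sqcup,{}^\times,0,1,\D,\R\}$. No set of universal sentences in finitely many variables that holds in $\repr(\Lambda)$ implies all the valid equations, even when all $\R$-free universal sentences true in $\repr(\Lambda)$ are added to it. In particular, $\vari(\Lambda)$ is not finitely based.
\end{theorem}

\begin{proof}
For each $n\ge3$ we give a valid equation $E_n$ (Lemma~\ref{lem-En}) and a finite algebra $\mathcal S_n$ that fails it (Lemma~\ref{lem-fail}). All operations of $\mathcal S_n$ other than $\R$ are the relational ones, so it satisfies the $\R$-free sentences. Any $n-2$ of its elements lie in a representable subalgebra (Lemma~\ref{lem-small}), so it satisfies every universal sentence in $n-2$ variables that holds in $\repr(\Lambda)$.
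\end{proof}

As in \cite{HM,sem}, the obstruction is spread along a chain too long to be detected locally. Here it must also violate an equation. The point is that $\R(x\sqcup y)$ is covered by $\R(x)$ and $\R(y)$, and that this covering persists under repeatedly taking images, but the signature has no operation for the union of two tests. From now on we identify a set of points with the identity relation on it.

\subsection{The equations}
In the variables $b,u,w,d_1,\dots,d_n$, define
\begin{align*}
\theta_0&=\D(b),&\theta_i&=\R(\theta_{i-1}*\D(u)*d_i),\\
\eta&=\R(\theta_n*w),\\
\xi_0&=\R\bigl(\D(b)\sqcup(b*\D(d_1*\dots*d_n*\eta))\bigr),&\xi_i&=\R(\xi_{i-1}*\D(u)*d_i)
\end{align*}
for $1\le i\le n$. Let $E_n$ be the equation
\[
\xi_n*\D(w)*\R(\theta_n\sqcup w)=\xi_n*\D(w).
\]

\begin{lemma}\label{lem-En}
$E_n$ is valid.
\end{lemma}

\begin{proof}
Let $v_n\in\xi_n\cap\D(w)$. We must show that $v_n\in\R(\theta_n\sqcup w)$. There are $v_0,\dots,v_{n-1}\in\D(u)$ with $v_0\in\xi_0$ and $(v_{i-1},v_i)\in d_i$ for all $i$. If $v_0\in\D(b)$, then $v_n\in\theta_n$, so $(v_n,v_n)\in\theta_n\sqcup w$. Otherwise $v_0\in\D(d_1*\dots*d_n*\eta)$, which forces $v_n\in\eta$. Then $(v,v_n)\in w$ for some $v\in\theta_n$, and this pair lies in $\theta_n\sqcup w$.
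\end{proof}

\subsection{The construction}
Let $U$ be the disjoint union of the four-element sets $V_i=\{h_i,y_i,g_i,z_i\}$ for $0\le i\le n$. Put $b=\{(y_0,h_0)\}$ and $w=\{(y_n,h_n),(z_n,h_n)\}$. Define $d_i\subseteq V_{i-1}\times V_i$ by giving the image of each point:
\[
h_{i-1}\mapsto\{h_i\},\qquad y_{i-1}\mapsto\{y_i,g_i\},\qquad g_{i-1}\mapsto V_i,\qquad z_{i-1}\mapsto V_i.
\]
Let $\Pi$ consist of $1$ and the nonempty demonic products of these relations. Its members are $1$, $w$ and
\[
b_j=\{(y_0,h_j)\}\quad(0\le j\le n),\qquad d_{ij}=d_{i+1}*\dots*d_j\quad(0\le i<j\le n).
\]
Note that $d_{in}*w=0$, since the image of each point of $V_i$ contains $h_n$ or $g_n$. For $j\ge i+2$, the relation $d_{ij}$ sends $h_i$ to $h_j$ and each other point of $V_i$ onto $V_j$.

Call $X\subseteq U$ \emph{closed} if
\begin{itemize}
\item for $i<n$, we have $z_i\in X$ iff $\{h_i,y_i\}\subseteq X$, and
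\item if $\{h_n,y_n,g_n\}\subseteq X$, then $z_n\in X$.
\end{itemize}
Intersections of closed sets are closed, so every set has a closure. Let $S_n$ be the set of relations
\begin{equation}\label{eq-form}
x=X\acomp(\pi_1+\dots+\pi_k),
\end{equation}
where $k\ge1$, each $\pi_j\in\Pi$, and $X$ is a closed set contained in the domain of every $\pi_j$. Thus $X=\dom x$. The set $S_n$ contains $\Pi$ and all closed sets. If $x\not\subseteq1$, then $X$ lies within a single $V_i$.

\begin{claim}
$S_n$ is closed under $*$, $\sqcup$, ${}^\times$ and $\D$.
\end{claim}

\begin{proof}
This is clear for $\sqcup$ and $\D$. If $x\subseteq1$, then $x^\times=x$. Otherwise every point of $X$ has a successor outside $X$, and $x^\times=0$.

For $*$, we first check that $\D(\pi*Y)$ is closed when $\pi\in\Pi$ and $Y$ is closed. Since $\D(\pi*\pi'*Y)=\D(\pi*\D(\pi'*Y))$, it suffices to consider $b$, $w$ and $d_i$. All subsets of the domains of $b$ and $w$ are closed. Both $h_{i-1}$ and $y_{i-1}$ lie in $\D(d_i*Y)$ iff $\{h_i,y_i,g_i\}\subseteq Y$. This is equivalent to $V_i\subseteq Y$, and so to $z_{i-1}\in\D(d_i*Y)$.

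Now the demonic product of $X\acomp\sum_j\pi_j$ and $Y\acomp\sum_l\pi'_l$ is $Z\acomp\sum_{j,l}(\pi_j*\pi'_l)$, where $Z=X\cap\bigcap_j\D(\pi_j*Y)$. This is empty or has the form \eqref{eq-form}.
\end{proof}

Let $\mathcal S_n$ be the algebra on $S_n$ with the relational operations, except that $\R(x)$ is the \emph{closure} of the true range $\ran x$.

\begin{lemma}\label{lem-fail}
$E_n$ fails in $\mathcal S_n$.
\end{lemma}

\begin{proof}
Interpret $b,w,d_i$ by the relations of the same names, and $u$ by the closed set $U\setminus\{g_0,\dots,g_n\}$. Then $\theta_i=\{y_i,g_i\}$ for $i\ge1$, so $\eta=\{h_n\}$ and $\D(d_1*\dots*d_n*\eta)=\{h_0\}$. Hence $\xi_0=\{h_0,y_0,z_0\}$ and $\xi_i=V_i$ for $i\ge1$. The right-hand side of $E_n$ is $\{y_n,z_n\}$. But $\R(\theta_n\sqcup w)=\{y_n,h_n\}$, so the left-hand side is $\{y_n\}$.
\end{proof}

\subsection{Representing small subalgebras}

\begin{lemma}\label{lem-small}
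Any $n-2$ elements of $\mathcal S_n$ lie in a representable subalgebra.
\end{lemma}

\begin{proof}
For $1\le m\le n-1$, let $T_m$ consist of the $x\in S_n$ such that $x\subseteq1$ or $\dom x\cap V_m=\emptyset$. This is a subalgebra. An element lies outside at most one $T_m$, so some $T_m$ contains all the given elements. Put $U'=U\setminus\{z_0,\dots,z_m\}$. We show that $\rho(x)=x\cap(U'\times U')$ is a representation of $T_m$ over $U'$.

Let $x\in T_m$ be written as in \eqref{eq-form}. For $i\le m$ and $v\in U'$ we have:
\begin{itemize}
\item[(a)] $z_i\in\dom x$ iff $\{h_i,y_i\}\subseteq\dom x$;
\item[(b)] if $(v,z_i)\in x$, then $(v,h_i)\in x$ and $(v,y_i)\in x$;
\item[(c)] if $(z_i,v)\in x$, then $(h_i,v)\in x$ or $(y_i,v)\in x$.
\end{itemize}
Here (a) holds because $\dom x$ is closed. In (b) the pair lies in some $d_{ji}$, which then sends $v$ onto $V_i$. In (c) the pair lies in some $d_{ij}$, and $i<m$ because $x\in T_m$. By (a), $h_i,y_i\in X$. If $j\ge i+2$, then $y_i$ is sent onto $V_j$. If $j=i+1$, then $j\le m$, so $v\in\{h_j,y_j,g_j\}$, which is the image of $\{h_i,y_i\}$.

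\smallskip
\textbf{The operations other than range.}
By (b), $\rho$ preserves $\D$, and hence $\sqcup$. Let $x,x'\in T_m$ and $v\in U'$. By (b) for $x$ and (a) for $x'$, all $x$-successors of $v$ lie in $\dom x'$ iff those in $U'$ do. By (b) for $x$ and (c) for $x'$, a pair of $x\acomp x'$ with both ends in $U'$ has an intermediate point in $U'$. So $\rho$ preserves $*$. Taking $x'=x$ shows that, if $x\not\subseteq1$, then every point of $\dom\rho(x)$ still has a successor outside this domain. So $\rho$ preserves ${}^\times$. The constants are clearly preserved.

\smallskip
\textbf{Range.}
By (c), $\ran\rho(x)=U'\cap\ran x$. As $m\ge1$, it suffices to check that closing $\ran x$ adds at most $z_0$ and $z_1$. This is clear if $x\subseteq1$, so assume otherwise. If $w$ occurs in \eqref{eq-form}, then $\ran x\subseteq\{h_n,y_n,z_n\}$ is closed. If some $b_l$ occurs, then $X=\{y_0\}$. In this case $\ran x$ contains neither $z_0$ nor $z_1$, and for $j\ge2$ it meets $V_j$ in $\emptyset$, $\{h_j\}$ or $V_j$. In the remaining case, since $X$ is closed, $\ran x$ meets each $V_j$ in $\emptyset$, $X$, $\{h_j\}$, $\{y_j,g_j\}$ or $V_j$. All these sets are closed.

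\smallskip
\textbf{Faithfulness.}
Let $\rho(x)=\rho(x')$. By (a) and (b), $x$ and $x'$ have the same domain $X$. Consider a pair $(v,v')\in x\setminus\rho(x)$, lying in the summand $\pi$ of \eqref{eq-form}. If $\pi=1$, then $v$ is some $z_i$ with $i\le m$, and $(h_i,h_i)\in\rho(x)$. Otherwise $\pi$ is some $d_{ij}$ and $v\ne h_i$. Then $\rho(x)$ contains $(v,y_j)$ if $v\in U'$, and $(y_i,y_j)$ if not. In each case we have found a pair of $\rho(x')$ that belongs to no member of $\Pi$ but $\pi$. So $X\acomp\pi\subseteq x'$, and $(v,v')\in x'$. Thus $x\subseteq x'$, and $x=x'$ by symmetry.
\end{proof}

\section{Conclusion and open problems}
For angelic programs, the only obstacle to a finite equational basis with domain and range is the one already present in regular languages. Kozen's induction rules remove it, whether or not converse and antidomain are available. For demonic programs, the finite basis of~\cite{JM} has no extension to choice, although a finite quasi-equational system is recovered on adding the angelic operations and antidomain.

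The algebras $\mathcal S_n$ exploit the absence of unions of tests, so they say nothing about demonic composition with ordinary union.

\begin{question}
Are the varieties $\vari(*,+,\D,\R)$ and $\vari(\acomp,*,+,\D,\R)$ finitely based?
\end{question}

\end{document}
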